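\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\bbR}{\mathbb R}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\ri}{\mathrm i}
\newcommand{\re}{\mathrm e}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Real}{Re}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Optimal constants in the $\sin\Theta$ theorem]
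{Optimal constants in the $\sin\Theta$ theorem\\ for unitarily invariant norms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ and $B$ be self-adjoint operators whose spectra lie at a distance
$d>0$ and may interlace. In every unitarily invariant norm the solution of
$AX-XB=Y$ satisfies $d\|X\|\le c\|Y\|$, and the best constant $c$, which is
also the best constant in the Davis--Kahan $\sin\Theta$ theorem, lies between
$1$ and $\pi/2$. We determine all the norms for which either of these values
is the best one. The constant equals $\pi/2$ if and only if one of the Boyd
indices of the norm is trivial, and it equals $1$ only for the
Hilbert--Schmidt norm. For the Schatten $p$-norms we find the sharp order of
its approach to both extreme values. We also prove that for $n$-dimensional
subspaces the best constant in the operator norm falls short of $\pi/2$ by a
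quantity of exact order $1/n$.
\end{abstract}

\maketitle

\section{Introduction}\label{SIntro}

Let $A$ and $B$ be (possibly unbounded) self-adjoint operators such that
\begin{equation}\label{sep}
\dist\bigl(\spec(A),\spec(B)\bigr)\ge d>0 .
\end{equation}
Estimates for the rotation of spectral subspaces rest on bounds of the form
\begin{equation}\label{basic}
d\,\|X\|_\Phi\le c\,\|Y\|_\Phi
\end{equation}
for the solution of the Sylvester equation
\begin{equation}\label{Syl}
AX-XB=Y .
\end{equation}
Here $\|\cdot\|_\Phi$ is the unitarily invariant norm generated by a symmetric
norming function $\Phi$. We write $c(\Phi)$ for the least constant with which
\eqref{basic} holds for all $A$ and $B$ subject to \eqref{sep}. For the
Schatten $p$-norm this constant is denoted by $c_p$.

Davis and Kahan \cite{DK} proved \eqref{basic} with $c=1$, for all $\Phi$, when
the convex hull of one spectrum stays at distance $d$ from the other spectrum.
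Under the sole assumption \eqref{sep} they obtained $c=1$ for the
Hilbert--Schmidt norm, showed that this value fails for the operator norm, and
left open what can be said for norms other than the Hilbert--Schmidt one (see
\cite[Sections 5 and 10]{DK}). Bhatia, Davis, and McIntosh \cite{BDM} found
that $c(\Phi)$ is bounded by an absolute constant. By a theorem of Sz.-Nagy
\cite{SzN}, their method gives
\begin{equation}\label{range}
1\le c(\Phi)\le\frac{\pi}{2}.
\end{equation}
McEachin \cite{M1} proved that $c_\infty=\pi/2$, so that the upper bound cannot
be lowered for all norms at once. In \cite{M2} he studied the best constant
$c(n)$ for the operator norm of $n\times n$ matrices and computed it for $n=2$
and $n=3$. Duality and interpolation add the relations $c_1=\pi/2$ and
\begin{equation}\label{RT}
c_p\le(\pi/2)^{|1-2/p|}.
\end{equation}
We know of no further results on how the best constant depends on the norm. In
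this paper we take up the following questions.
\begin{enumerate}
\item[(i)] For which norms is the constant $\pi/2$ optimal, and for which norms
does the Davis--Kahan constant $1$ survive the interlacing of the spectra?
\item[(ii)] How does $c_p$ pass from one of these values to the other?
\item[(iii)] How much smaller than $\pi/2$ is the best constant for subspaces
of a given dimension?
\end{enumerate}

Question (i) is answered completely. Let $W^{\oplus n}$ be the orthogonal sum
of $n$ copies of a matrix $W$ and set
\begin{equation}\label{alphabeta}
\alpha_n=\inf_{W\neq0}\frac{\|W^{\oplus n}\|_\Phi}{\|W\|_\Phi},\qquad
\beta_n=\sup_{W\neq0}\frac{\|W^{\oplus n}\|_\Phi}{\|W\|_\Phi},
\end{equation}
where $W$ runs over the matrices of all sizes. Then
$1\le\alpha_n\le\beta_n\le n$. Theorem~\ref{Tmax} states that
\[
c(\Phi)=\frac\pi2\quad\Longleftrightarrow\quad
\text{$\alpha_n=1$ for all $n$, \ or \ $\beta_n=n$ for all $n$.}
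\]
The condition on the right says that one of the two Boyd indices of $\Phi$ is
trivial. At the other end of \eqref{range}, Theorem~\ref{Tmin} states that
$c(\Phi)=1$ only for the Hilbert--Schmidt norm.

As to question (ii), we have $c_p=c_q$ for conjugate exponents, and
Theorem~\ref{TSch} gives
\begin{equation}\label{largep}
\frac\pi2\Bigl(\frac{2}{5p}\Bigr)^{1/p}\le c_p\le
\frac\pi2\Bigl(\frac{70}{p}\Bigr)^{1/p},\qquad 2\le p<\infty .
\end{equation}
Hence $\pi/2-c_p\sim(\pi\log p)/(2p)$ as $p\to\infty$. The same theorem shows
that $c_p-1$ has exact order $(p-2)^2$ as $p\to2$. Thus \eqref{RT} has the
wrong order at both ends. We do not find the exact value of $c_p$ for
$p\ne1,2,\infty$ (see Remark~\ref{Ropen}). Question (iii) is answered, up to
absolute constants, by Theorem~\ref{Trank}:
\[
\frac{1}{125\,n}\le\frac\pi2-c(n)\le\frac4n .
\]
The first of these inequalities persists in infinite dimensions provided that
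$\rank Y\le n$.

All three answers depend on the factor $p^{-1/p}$ in the upper bound
\eqref{largep}. It comes from the jump of the Sz.-Nagy kernel at the origin.
If $X$ is nearly as large as \eqref{range} permits, then the integrals of
$\re^{\ri tA}Y\re^{-\ri tB}$ over two adjacent intervals cannot cancel each
other. In $S_q$ with $q$ close to $1$, Hanner's inequality then forces the norm
of the mean value to drop almost by the factor $2^{-1/p}$ each time the
interval is doubled, and about $\log_2p$ doublings are available. The version
of Hanner's inequality for matrices is due to Ball, Carlen, and Lieb
\cite{BCL}. The way in which binary entropies accumulate over the scales is
modelled on Nayak's bound for quantum encodings \cite{ANTV}.

The paper is organized as follows. Section~\ref{SSyl} contains the integral
representation of the solution and the reduction to matrices. In
Section~\ref{SAver} we estimate averages along unitary orbits. The Schatten
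norms are treated in Section~\ref{SSch}, the dependence on the rank in
Section~\ref{SRank}, and general norms in Section~\ref{SGen}. In
Section~\ref{SSub} we use the operator Riccati equation to show that the same
constants are optimal for the variation of spectral subspaces.

A few words on notation are in order. Hilbert spaces are complex and
separable. A symmetric norming function is a norm $\Phi$ on finitely supported
real sequences that is invariant under permutations and changes of signs and
satisfies $\Phi(1,0,\dots)=1$. For a bounded operator $X$ with singular values
(approximation numbers) $s_1(X)\ge s_2(X)\ge\cdots$ we put
$\|X\|_\Phi=\sup_n\Phi(s_1(X),\dots,s_n(X))\le\infty$. The operator norm, the
Schatten norms, and the Ky Fan norms are written as $\|X\|$, $\|X\|_p$, and
$\|X\|_{(k)}=s_1(X)+\dots+s_k(X)$. The basic properties of these norms,
including the Ky Fan dominance theorem, are used as in \cite{Bh,GK}. The
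letters $p$ and $q$ always denote conjugate exponents, and $\Var F$ is the
total variation of a function $F$ on $\bbR$.

\section{The Sylvester equation}\label{SSyl}

\begin{hypothesis}\label{Hyp}
Let $A$ and $B$ be self-adjoint operators on Hilbert spaces $\cH$ and $\cK$
that satisfy \eqref{sep}, and let $Y\colon\cK\to\cH$ be bounded.
\end{hypothesis}

A solution of \eqref{Syl} is a bounded operator $X$ that maps $\Dom(B)$ into
$\Dom(A)$ and satisfies the equation on $\Dom(B)$. It is represented by means
of the Sz.-Nagy kernel \cite{SzN}, which we take in the form
\[
k(t)=g(|t|)\sin t,\qquad
g(t)=\frac12\int_0^\infty\re^{-ty}\tanh\frac{\pi y}{2}\,dy .
\]
We need some quantitative information on this function, so we verify its
properties directly.

\begin{lemma}\label{Lker}
The odd function $k$ has the following properties.
\begin{enumerate}
\item[(i)] $\|k\|_{L^1}=\pi/2$, and
$\int_\bbR k(t)\re^{\ri\xi t}dt=\ri/\xi$ for $|\xi|\ge1$.
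\item[(ii)] $k(0+)=\frac12$, and $k(t)\ge\frac13$ for $0<t\le\frac12$.
\item[(iii)] $\Var k\le4$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\int_0^\infty|\sin t|\,\re^{-ty}dt=(1+y^2)^{-1}\coth(\pi y/2)$, we have
$\|k\|_{L^1}=\int_0^\infty(1+y^2)^{-1}dy=\pi/2$. Let $\xi\ge1$. The expansion
$\tanh(\pi y/2)=\frac4\pi\sum_\nu y/(y^2+\nu^2)$, where $\nu$ runs over the odd
positive integers, gives
\begin{align*}
2\int_0^\infty k(t)\sin\xi t\,dt
&=\frac12\int_0^\infty\tanh\frac{\pi y}2
\Bigl(\frac{y}{y^2+(\xi-1)^2}-\frac{y}{y^2+(\xi+1)^2}\Bigr)dy\\
&=\sum_\nu\Bigl(\frac1{\nu+\xi-1}-\frac1{\nu+\xi+1}\Bigr)=\frac1\xi .
\end{align*}
This proves (i).

Write $g(t)=\frac1{2t}-h(t)$, where
$h(t)=\int_0^\infty\re^{-ty}(1+\re^{\pi y})^{-1}dy$. The function $h$ is
positive and decreasing, and $h(0)=\pi^{-1}\log2<0.221$. Thus $k(0+)=\frac12$,
and $k(t)\ge(1-h(0))\sin\frac12>\frac13$ on $(0,\frac12]$.

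The variation of $k(t)=\frac{\sin t}{2t}-h(t)\sin t$ on $(0,\pi]$ is at most
$\frac12+3h(0)$. The function $g$ decreases and $g(t)\le\pi/(4t^2)$, so the
variation of $k$ on $[\pi,\infty)$ is at most
$\int_\pi^\infty g+g(\pi)\le\frac14+\frac1{4\pi}$. The sum of the two bounds is
less than $\frac32$. Adding the negative half-line and the unit jump at zero,
we get (iii).
\end{proof}

Dividing $A$, $B$, and $Y$ by $d$, we may always assume that $d=1$. Under
Hypothesis~\ref{Hyp} equation \eqref{Syl} then has exactly one solution, given
by the weak integral
\begin{equation}\label{rep}
X=-\ri\int_\bbR k(t)\,\re^{\ri tA}Y\re^{-\ri tB}\,dt .
\end{equation}
See \cite[Theorem 4.1]{BDM} and \cite[Theorem 2.7]{AMM}, and
\cite[Section 3]{AMS} for the fact that weak solutions are solutions in the
above sense.

\begin{definition}
A pair of Hermitian matrices $A$, $B$, possibly of different sizes, is called
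\emph{admissible} if it satisfies \eqref{sep} with $d=1$. For such a pair,
$T=T_{A,B}$ denotes the map that takes $Y$ to the solution $X$ of \eqref{Syl}.
\end{definition}

If $a_i$ and $b_j$ are the eigenvalues of $A$ and $B$, then in the
corresponding eigenbases $(TY)_{ij}=Y_{ij}/(a_i-b_j)$. In particular, $T$ is a
self-adjoint contraction with respect to the Hilbert--Schmidt inner product.
Therefore its norms on $S_p$ and on $S_q$ coincide.

\begin{lemma}\label{Lred}
The constant $c(\Phi)$ is the supremum of $\|TY\|_\Phi/\|Y\|_\Phi$ over all
admissible pairs and all matrices $Y\ne0$. In particular, $c_p=c_q$.
\end{lemma}

\begin{proof}
Denote the supremum by $c$ and assume Hypothesis~\ref{Hyp} with $d=1$. Choose
Borel functions $f_m\colon\spec(A)\to\spec(A)$, each taking finitely many
values, such that $f_m(x)\to x$ pointwise. Put $A_m=f_m(A)$ and define $B_m$ in
the same way. The solution $X_m$ of $A_mX_m-X_mB_m=Y$ tends weakly to $X$, by
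\eqref{rep} and dominated convergence. For fixed $m$ there are finite rank
orthogonal projections $P_r$ and $Q_r$ that commute with $A_m$ and $B_m$,
respectively, and tend strongly to the identities. The matrix $P_rX_mQ_r$
solves the equation for an admissible pair with the right-hand side $P_rYQ_r$.
Hence $\|P_rX_mQ_r\|_\Phi\le c\|Y\|_\Phi$.

The norm $\|\cdot\|_\Phi$ of an operator is the supremum of the norms of its
finite-dimensional compressions, so it is weakly lower semicontinuous. Letting
$r\to\infty$ and then $m\to\infty$, we obtain $\|X\|_\Phi\le c\|Y\|_\Phi$.
\end{proof}

\section{Averages along unitary orbits}\label{SAver}

We use the following case of \cite[Theorem 2]{BCL}.

\begin{theorem}[\cite{BCL}]\label{THanner}
If $1\le q\le\frac43$, then any two matrices $U$ and $V$ of the same size
satisfy
\[
\bigl(\|U\|_q+\|V\|_q\bigr)^q+\bigl|\|U\|_q-\|V\|_q\bigr|^q
\le\|U+V\|_q^q+\|U-V\|_q^q .
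\]
\end{theorem}

Throughout this section $4\le p<\infty$, so that $1<q\le\frac43$. We fix
Hermitian matrices $A$, $B$ and a matrix $Y$ with $\|Y\|_q=1$. Put
$Y(t)=\re^{\ri tA}Y\re^{-\ri tB}$ and, for $\ell>0$,
\[
w(\ell)=\Bigl\|\int_0^\ell Y(t)\,dt\Bigr\|_q,\qquad
v(\ell)=\Bigl\|\int_0^\ell Y(t)\,dt-\int_{-\ell}^0Y(t)\,dt\Bigr\|_q .
\]
By unitary invariance, the integral of $Y(t)$ over any interval of length
$\ell$ has norm $w(\ell)$. Also, $w(\ell)\le\ell$.

\begin{lemma}\label{Lchain}
Suppose that $\delta\ge1/p$ and
\begin{equation}\label{defect}
w(2\ell)-v(\ell)\le\delta\quad\text{for all }\ 0<\ell\le\tfrac12 .
\end{equation}
Then
\begin{equation}\label{holder}
w(\ell)\le(14\delta)^{1/p}\,\ell^{1/q}\quad\text{for all }\ 0<\ell\le1 .
\end{equation}
\end{lemma}

\begin{proof}
Set $G(\ell)=\ell^{1-p}w(\ell)^p$, so that $G(\ell)\le\ell$. We have to show
that $G(\ell)\le14\delta$ for $\ell\le1$. Let
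$H(\eta)=-\eta\log\eta-(1-\eta)\log(1-\eta)$. We claim that, if $\ell\le1$ and
$G(\ell)>\delta$, then
\begin{equation}\label{step}
G(\ell)\le\re^{H(\eta)}\,G(\ell/2),\qquad\text{where}\quad
\eta=\min\Bigl\{\frac12,\frac{\delta}{\sqrt2\,\ell}\Bigr\}.
\end{equation}

Indeed, write $w=w(\ell)$ and $v=v(\ell/2)$. The inequality $G(\ell)>1/p$ gives
$w>p^{-1/p}\ell\ge\ell/\sqrt2$. Hence, by \eqref{defect},
\[
v\ge\max\{0,w-\delta\}\ge(1-2\eta)w .
\]
Apply Theorem~\ref{THanner} with $U$ and $V$ equal to the sum and the
difference of the integrals of $Y(t)$ over $(0,\ell/2)$ and $(-\ell/2,0)$. This
gives
\[
(w+v)^q+|w-v|^q\le2^{q+1}w(\ell/2)^q .
\]
The left-hand side is nondecreasing in $v\ge0$. Consequently,
\[
w^q\bigl((1-\eta)^q+\eta^q\bigr)\le2\,w(\ell/2)^q .
\]
By the convexity of the exponential function,
$(1-\eta)^q+\eta^q\ge\re^{-(q-1)H(\eta)}$. Raising the resulting inequality to
the power $1/(q-1)=p-1$, we get $w^p\le2^{p-1}\re^{H(\eta)}w(\ell/2)^p$, which
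is \eqref{step}.

Now fix $\ell\le1$, put $\ell_j=2^{-j}\ell$, and let $J\ge0$ be the least index
with $G(\ell_J)\le\delta$. Such an index exists because $G(\ell_j)\le\ell_j$.
If $J=0$, there is nothing to prove. Otherwise
$\ell_{J-1}\ge G(\ell_{J-1})>\delta$, and \eqref{step} applies to each of
$\ell_0,\dots,\ell_{J-1}$. The value of $\eta$ that corresponds to
$\ell_{J-1-i}$ is at most $\min\{\frac12,2^{-i-1/2}\}$. The function $H$
increases on $[0,\frac12]$, and $H(\eta)\le\eta(1-\log\eta)$. Therefore
\[
\log\frac{G(\ell)}{\delta}
\le\log2+\sum_{i=1}^\infty2^{-i-1/2}\bigl(1+(i+\tfrac12)\log2\bigr)
=\log2+\frac{1+\frac52\log2}{\sqrt2}<\log14 . \qedhere
\]
\end{proof}

\begin{corollary}\label{CBV}
Under the assumptions of Lemma~\ref{Lchain}, every real integrable function $F$
of bounded variation on $\bbR$ satisfies
\[
\Bigl\|\int_\bbR F(t)Y(t)\,dt\Bigr\|_q
\le(14\delta)^{1/p}\,\|F\|_{L^1}^{1/q}
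\bigl(\|F\|_{L^1}+\tfrac12\Var F\bigr)^{1/p}.
\]
\end{corollary}

\begin{proof}
Cutting an interval of arbitrary length $\ell$ into $\lceil\ell\rceil$ equal
parts, we deduce from \eqref{holder} that
\begin{equation}\label{alllengths}
w(\ell)\le(14\delta)^{1/p}\,\ell^{1/q}(\ell+1)^{1/p},\qquad\ell>0 .
\end{equation}
Write $F=\int_0^\infty(\chi_{\{F>s\}}-\chi_{\{F<-s\}})\,ds$. By the coarea
formula, for almost every $s$ the two level sets are, up to null sets, finite
unions of disjoint bounded intervals. The total number $N(s)$ and the total
length $L(s)$ of these intervals satisfy
\[
\int_0^\infty L(s)\,ds=\|F\|_{L^1},\qquad
\int_0^\infty N(s)\,ds\le\tfrac12\Var F .
\]
Apply \eqref{alllengths} to each interval, and then H\"older's inequality to
the sum over the intervals and to the integral in $s$.
\end{proof}

\section{Schatten norms}\label{SSch}

For $1<p<\infty$ set
\[
\gamma_p=\frac{p\,\sin(\pi/p)}{2\,(p-1)^{1/p}} .
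\]
This is the constant familiar from the Wirtinger inequality in $L^p$ (see
\cite{Schmidt}).

\begin{theorem}\label{TSch}
Let $2\le p<\infty$ and $\theta=1-2/p$. Then:
\begin{enumerate}
\item[(i)] $c_p\le\frac\pi2\,(70/p)^{1/p}$;
\item[(ii)] $c_p\le\exp(\pi^2\theta^2/4)$;
\item[(iii)] $c_p\ge\gamma_p$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) By \eqref{range} we may assume that $p\ge70$. By Lemma~\ref{Lred} it is
enough to estimate $\|TY\|_q$ for an admissible pair and $\|Y\|_q=1$. With the
notation of Section~\ref{SAver}, let
\[
D=\sup_{0<\ell\le1/2}\bigl(w(2\ell)-v(\ell)\bigr).
\]
If $D\le1/p$, apply Corollary~\ref{CBV} with $\delta=1/p$ and $F=k$. In view of
\eqref{rep} and Lemma~\ref{Lker},
\[
\|TY\|_q\le\frac\pi2\Bigl(\frac{14}{p}\Bigl(1+\frac4\pi\Bigr)\Bigr)^{1/p}
\le\frac\pi2\Bigl(\frac{70}{p}\Bigr)^{1/p}.
\]

Let $D>1/p$ and take $\delta=D$. The functions $w$ and $v$ are continuous and
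tend to zero with $\ell$, so the supremum is attained at some
$\ell\in(0,\frac12]$. For this $\ell$, \eqref{holder} gives
\[
v(\ell)=w(2\ell)-\delta\le(14\delta)^{1/p}(2\ell)^{1/q}-\delta .
\]
Put $F=k-\frac13\bigl(\chi_{(0,\ell)}-\chi_{(-\ell,0)}\bigr)$. By
Lemma~\ref{Lker}, $\|F\|_{L^1}=\frac\pi2-\frac{2\ell}3$. Moreover,
$\Var F\le4$, since the jump at zero is reduced by $\frac23$ and two jumps of
size $\frac13$ are created. Corollary~\ref{CBV} and H\"older's inequality yield
\begin{align*}
\|TY\|_q&\le\Bigl\|\int_\bbR F(t)Y(t)\,dt\Bigr\|_q+\frac{v(\ell)}3\\
&\le(14\delta)^{1/p}\Bigl[\Bigl(\frac\pi2-\frac{2\ell}3\Bigr)^{1/q}
\Bigl(\frac\pi2+2\Bigr)^{1/p}
+\Bigl(\frac{2\ell}3\Bigr)^{1/q}\Bigl(\frac13\Bigr)^{1/p}\Bigr]-\frac\delta3\\
&\le(14\delta)^{1/p}\Bigl(\frac\pi2\Bigr)^{1/q}
\Bigl(\frac\pi2+\frac73\Bigr)^{1/p}-\frac\delta3
\;\le\;\frac\pi2\,(35\delta)^{1/p}-\frac\delta3 .
\end{align*}
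The maximum of the last expression over $\delta>0$ equals
\[
\frac\pi2\Bigl[\Bigl(1-\frac1p\Bigr)^{p-1}\frac{105\pi}{2p}\Bigr]^{1/(p-1)} .
\]
For $p\ge4$ we have $(1-1/p)^{p-1}\le\frac{27}{64}$, and
$\frac{27}{64}\cdot\frac{105\pi}2<70$. Since $p\ge70$, this proves (i).

(ii) We may assume that $0<\theta<1$. For an admissible pair let
\[
RY=\frac1{2\ri}\bigl(\re^{\ri\pi A/2}Y\re^{-\ri\pi B/2}
-\re^{-\ri\pi A/2}Y\re^{\ri\pi B/2}\bigr),\qquad
T_\zeta=(1-\zeta)R+\zeta T .
\]
The map $T_\zeta$ multiplies $Y_{ij}$ by $m_\zeta(a_i-b_j)$, where
$m_\zeta(\xi)=(1-\zeta)\sin(\pi\xi/2)+\zeta/\xi$.

We claim that $|m_\zeta(\xi)|\le1$ if $|\xi|\ge1$ and $\zeta$ lies in the
closed disk with diameter $[0,\frac43]$. The function $m_\zeta(\xi)$ is affine
in $\zeta$ with real coefficients and is odd in $\xi$. Hence it suffices to
consider $\xi\ge1$ and the two ends of the diameter. The only inequality that
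is not obvious is $4/\xi-\sin(\pi\xi/2)\le3$. It is clear for $\xi\ge2$. On
$[1,2]$ it follows from $4/\xi\le6-2\xi$ and $\sin(\pi\xi/2)\ge2-\xi$.

Put $\zeta(z)=4\theta/(3\theta+z)$ in the strip $0\le\Real z\le1$. On the line
$\Real z=0$ the point $\zeta(z)$ belongs to the above disk, so $T_{\zeta(z)}$
is a contraction on $S_2$. On the line $\Real z=1$ we have
$\Real(1/\zeta)=(1+3\theta)/(4\theta)$, that is,
$|1-\zeta|^2+\frac{1+\theta}{2\theta}|\zeta|^2=1$. Since $R$ is a contraction
for the operator norm, the norm of $T_{\zeta(z)}$ on $S_\infty$ does not exceed
\[
|1-\zeta|+\frac\pi2|\zeta|
\le\Bigl(1+\frac{\pi^2\theta}{2(1+\theta)}\Bigr)^{1/2}
\le\exp\frac{\pi^2\theta}4 .
\]
Finally, $\zeta(\theta)=1$ and $1/p=(1-\theta)/2$. Stein's interpolation
theorem for the scale of Schatten classes (see \cite[Section III.13]{GK}) gives
(ii).

(iii) Consider the admissible pair
\begin{equation}\label{alt}
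A=\diag(3,5,\dots,2n+1),\qquad B=\diag(2,4,\dots,2n).
\end{equation}
Let $f$ be a Lipschitz function with $f(t+\pi)=-f(t)$ and Fourier coefficients
$\hat f(\nu)$, and put $X_{ij}=\hat f(2(i-j)+1)$. Then $X$ and $Y=AX-XB$ are
Toeplitz matrices. Their symbols, regarded as functions of $2t$, are
$\re^{-\ri t}f(t)$ and $-\ri\re^{-\ri t}f'(t)$. By the Avram--Parter theorem
(see \cite[Chapter 5]{BS}), $n^{-1}\|X\|_p^p$ and $n^{-1}\|Y\|_p^p$ tend, as
$n\to\infty$, to the mean values of $|f|^p$ and $|f'|^p$. Thus
$c_p\ge\|f\|_{L^p(0,\pi)}/\|f'\|_{L^p(0,\pi)}$.

Define $f\colon[0,\frac\pi2]\to[0,1]$ by
\[
t=\gamma_p\,(p-1)^{1/p}\int_0^{f(t)}(1-x^p)^{-1/p}\,dx ,
\]
and extend it by $f(\pi-t)=f(t)$ and $f(t+\pi)=-f(t)$. The definition is
consistent, since $\int_0^1(1-x^p)^{-1/p}dx=\pi/(p\sin(\pi/p))$. Evaluating a
second beta integral, we find that the mean value of $|f|^p$ is $1/p$. The
identity $(p-1)\gamma_p^p|f'|^p+|f|^p=1$ now shows that the mean value of
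$|f'|^p$ is $\gamma_p^{-p}/p$. This proves (iii).
\end{proof}

\begin{remark}
The bounds (i) and (ii) are sharp in order. The function
$x^{-1}\log(x^{-1}\sin x)$ decreases on $(0,\frac\pi2]$, whence
\[
\Bigl(\frac{2\gamma_p}{\pi}\Bigr)^p
=\frac1{p-1}\Bigl(\frac{\sin(\pi/p)}{\pi/p}\Bigr)^p
\ge\frac{4}{\pi^2p}>\frac{2}{5p}.
\]
This completes the proof of \eqref{largep}. Furthermore,
\[
\gamma_p=(1-\theta)^{-(1+\theta)/2}(1+\theta)^{-(1-\theta)/2}
\cos\frac{\pi\theta}2
=1+\Bigl(\frac32-\frac{\pi^2}8\Bigr)\theta^2+O(\theta^4),
\]
and $\frac32-\frac{\pi^2}8>0$. Hence $c_p-1$ has exact order $(p-2)^2$ near
$p=2$.
\end{remark}

\begin{remark}\label{Ropen}
We expect that $c_p=\gamma_p$ for all $p$, but we have no proof of this. For
the Hilbert transform, the equality of the scalar and the $S_p$-valued
constants was recently established by Long \cite{Long} with the help of the
tracial joint spectral measures of Hein\"avaara \cite{Hei}. None of our results
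depends on the conjectured equality.
\end{remark}

\section{Dependence on the rank}\label{SRank}

Recall that $c(n)$ is the supremum of $\|TY\|/\|Y\|$ over the admissible pairs
of $n\times n$ matrices and all $Y\neq0$.

\begin{theorem}\label{Trank}
Let $n\ge1$.
\begin{enumerate}
\item[(i)] Assume Hypothesis~\ref{Hyp} and let $\rank Y\le n$. Then
\[
d\,\|X\|\le\Bigl(\frac\pi2-\frac1{125\,n}\Bigr)\|Y\| .
\]
\item[(ii)] $c(n)\ge\pi/2-4/n$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Take $p=70\re n$. By Theorem~\ref{TSch}\,(i),
\[
d\,\|X\|\le d\,\|X\|_p\le c_p\,n^{1/p}\|Y\|
\le\frac\pi2\exp\Bigl(-\frac1{70\re n}\Bigr)\|Y\| .
\]
It remains to use $\re^{-x}\le1-x+x^2/2$.

(ii) We use the alternating spectra \eqref{alt}; cf.\ \cite{M1}. Let
$Y_{ij}=\frac2\pi(2(i-j)+1)^{-1}$. This Toeplitz matrix has the unimodular
symbol $\ri\re^{-\ri t}\sgn\sin t$, so $\|Y\|\le1$. The entries of $X=TY$ are
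$\tau_{i-j}$, where
\[
\tau_m=\frac{2}{\pi(2m+1)^2},\qquad\sum_{m\in\bbZ}\tau_m=\frac\pi2,\qquad
\tau_m+\tau_{-m}\le\frac{20}{9\pi m^2}\quad(m\ge1).
\]
Let $x\in\ell^2(\bbZ)$ be the unit vector that is proportional to
$\sin\frac{\pi j}{n+1}$ for $1\le j\le n$ and vanishes elsewhere. If $S$ is the
shift, then $\|x-Sx\|\le\pi/(n+1)$. Since $x\ge0$, it follows that
\[
1-(S^mx,x)=\tfrac12\|x-S^mx\|^2\le\min\{1,a^2m^2\},\qquad
a=\frac{\pi}{\sqrt2\,(n+1)} .
\]
Consequently,
\[
\frac\pi2-(Xx,x)\le\frac{20}{9\pi}\sum_{m=1}^\infty\min\{m^{-2},a^2\}
\le\frac{40a}{9\pi}<\frac4n . \qedhere
\]
\end{proof}

\begin{remark}
Part (i) is out of reach of the interpolation bound \eqref{RT}. Indeed,
$(\pi/2)^{1-2/p}n^{1/p}\ge\pi/2$ for all $p\ge2$ as soon as $n\ge3$.
\end{remark}

The next statement extends part (i) to the Ky Fan norms.

\begin{lemma}\label{LKF}
Let $A$, $B$ be an admissible pair, $V$ a partial isometry of rank $j$, and
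$M\ge1$. If $1/M\le j/k\le M$, then
\[
\|TV\|_{(k)}\le\frac\pi2\Bigl(1-\frac1{200M}\Bigr)\min\{j,k\}.
\]
\end{lemma}

\begin{proof}
Let $p=70\re M$. If $k\le j$, then
\[
\|TV\|_{(k)}\le k^{1/q}\|TV\|_p\le c_p\,k^{1/q}j^{1/p}\le c_pM^{1/p}k .
\]
If $j\le k$, then
\[
\|TV\|_{(k)}\le k^{1/p}\|TV\|_q\le c_p\,k^{1/p}j^{1/q}\le c_pM^{1/p}j .
\]
By Theorem~\ref{TSch}\,(i),
$c_pM^{1/p}\le\frac\pi2\re^{-1/p}\le\frac\pi2\bigl(1-\frac1{200M}\bigr)$.
\end{proof}

\section{General unitarily invariant norms}\label{SGen}

The numbers \eqref{alphabeta} satisfy $\alpha_{mn}\ge\alpha_m\alpha_n$ and
$\beta_{mn}\le\beta_m\beta_n$. The Boyd indices of $\Phi$ are
\[
\lim_{n\to\infty}\frac{\log n}{\log\beta_n}\qquad\text{and}\qquad
\lim_{n\to\infty}\frac{\log n}{\log\alpha_n}.
\]
The first of them equals $1$ exactly when $\beta_n=n$ for all $n$. The second
is infinite exactly when $\alpha_n=1$ for all $n$. In these cases the index in
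question is called trivial.

\begin{theorem}\label{Tmax}
The equality $c(\Phi)=\pi/2$ holds if and only if one of the Boyd indices of
$\Phi$ is trivial. If neither is trivial, then there is an integer $M$ with
$\alpha_M\ge4$ and $\beta_M\le M/4$, and for every such $M$
\begin{equation}\label{quant}
c(\Phi)\le\frac\pi2\Bigl(1-\frac1{400M}\Bigr).
\end{equation}
\end{theorem}

\begin{proof}
Let $A$, $B$ be an admissible pair of $n\times n$ matrices, $X=TY$, and $W$ an
arbitrary matrix. The pair $A\otimes I$, $B\otimes I$ is admissible, and for it
the right-hand side $Y\otimes W$ has the solution $X\otimes W$. The singular
values of $X\otimes W$ are those of $\bigoplus_is_i(X)W$, and similarly for
$Y\otimes W$. Hence
\[
\|X\otimes W\|_\Phi\ge\|X\|\,\|W\|_\Phi,\qquad
\|Y\otimes W\|_\Phi\le\|Y\|\,\|W^{\oplus n}\|_\Phi .
\]
Averaging over the cyclic permutations of the summands and using the triangle
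inequality, we also get
\[
\|X\otimes W\|_\Phi\ge\frac{\|X\|_1}{n}\,\|W^{\oplus n}\|_\Phi,\qquad
\|Y\otimes W\|_\Phi\le\|Y\|_1\|W\|_\Phi .
\]
The norms of $T$ on $S_1$ and on $S_\infty$ are equal. By
Theorem~\ref{Trank}\,(ii) we conclude that, for $n\ge3$,
\[
c(\Phi)\ge\Bigl(\frac\pi2-\frac4n\Bigr)
\max\Bigl\{\frac1{\alpha_n},\frac{\beta_n}{n}\Bigr\}.
\]
If one of the indices is trivial, this gives $c(\Phi)=\pi/2$.

Suppose that neither index is trivial, so that $\alpha_m>1$ and $\beta_n<n$ for
some $m$ and $n$. Then a sufficiently high power $M$ of $mn$ satisfies
$\alpha_M\ge4$ and $\beta_M\le M/4$. Fix any $M$ with these two properties and
put $\varepsilon=1/(200M)$.

Let $A$, $B$ be an admissible pair. By the singular value decomposition, a
matrix $Y$ can be written as a finite sum $Y=\sum_j\lambda_jV_j$, where
$\lambda_j=s_j(Y)-s_{j+1}(Y)\ge0$ and $V_j$ is a partial isometry of rank $j$.
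For all $j$ and $k$,
\begin{equation}\label{three}
\frac2\pi\|TV_j\|_{(k)}\le(1-\varepsilon)\min\{j,k\}
+\varepsilon\min\Bigl\{j,\frac kM\Bigr\}
+\varepsilon\min\Bigl\{\frac jM,k\Bigr\}.
\end{equation}
Indeed, if $1/M\le j/k\le M$, this follows from Lemma~\ref{LKF}. Otherwise one
of the last two minima equals $\min\{j,k\}$, and \eqref{three} follows from
\eqref{range} for the Ky Fan norm.

Let $y_i$ be the arithmetic mean of $s_{(i-1)M+1}(Y),\dots,s_{iM}(Y)$. The
sequence $y=(y_i)$ is nonincreasing, and
\begin{gather*}
\sum_j\lambda_j\min\{j,k\}=\|Y\|_{(k)},\qquad
\sum_j\lambda_j\min\Bigl\{j,\frac kM\Bigr\}=\frac1M\|Y^{\oplus M}\|_{(k)},\\
\sum_j\lambda_j\min\Bigl\{\frac jM,k\Bigr\}=\frac1M\|Y\|_{(kM)}
=y_1+\dots+y_k .
\end{gather*}
Multiplying \eqref{three} by $\lambda_j$ and summing, we see that the sequence
$\frac2\pi s(TY)$ is weakly majorized by the nonincreasing sequence
$(1-\varepsilon)s(Y)+\frac\varepsilon Ms(Y^{\oplus M})+\varepsilon y$.
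Therefore
\[
\frac2\pi\|TY\|_\Phi\le(1-\varepsilon)\|Y\|_\Phi
+\varepsilon\frac{\beta_M}{M}\|Y\|_\Phi+\varepsilon\Phi(y).
\]
The sequence obtained by repeating each $y_i$ exactly $M$ times is majorized by
$s(Y)$. Hence $\alpha_M\Phi(y)\le\|Y\|_\Phi$. Thus
$\frac2\pi\|TY\|_\Phi\le(1-\frac\varepsilon2)\|Y\|_\Phi$, and \eqref{quant}
follows from Lemma~\ref{Lred}.
\end{proof}

\begin{example}
For each Ky Fan norm and for the Matsaev norm $\sum_js_j/j$ we have
$\alpha_n=1$, as one sees by taking for $W$ a large identity matrix. For the
norm $\sup_k\|X\|_{(k)}/\sum_{j\le k}j^{-1}$ we have $\beta_n=n$, as one sees
by taking $W=\diag(1,\frac12,\dots,\frac1m)$ with large $m$. In all these cases
the best constant is exactly $\pi/2$. For the weak Schatten norms
$\sup_kk^{-1/q}\|X\|_{(k)}$, $1<p<\infty$, we have $\alpha_n=\beta_n=n^{1/p}$,
and the best constant is strictly smaller.
\end{example}

\begin{remark}
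By a theorem of Arazy \cite{Arazy}, nontrivial Boyd indices characterize the
separable symmetrically normed ideals on which the triangular truncation is
bounded. For these ideals Theorem~\ref{Tmax} therefore says that the constant
$\pi/2$ can be lowered exactly when the triangular truncation is bounded.
\end{remark}

\begin{theorem}\label{Tmin}
The equality $c(\Phi)=1$ holds if and only if $\|\cdot\|_\Phi$ is the
Hilbert--Schmidt norm.
\end{theorem}

\begin{proof}
We know that $c_2=1$. Conversely, assume that $c(\Phi)=1$. Fix nonnegative
numbers $s_3,\dots,s_n$, put $D=\diag(s_3,\dots,s_n)$, and consider the
admissible pair $A=\diag(1,3)\oplus I$, $B=\diag(0,2)\oplus0$. For real $x$,
$y$, $u$,
\[
X=\begin{pmatrix}x&y\\u&x\end{pmatrix}\oplus D\qquad\text{gives}\qquad
Y=AX-XB=\begin{pmatrix}x&-y\\3u&x\end{pmatrix}\oplus D .
\]
Let
$\psi(\sigma,\tau)=\Phi\bigl(\frac{\sigma+\tau}2,\frac{\sigma-\tau}2,
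s_3,\dots,s_n\bigr)$.
This function is $1$-Lipschitz in $\sigma$. Computing the singular values of
the $2\times2$ blocks, we can write the inequality $\|X\|_\Phi\le\|Y\|_\Phi$ as
\begin{equation}\label{twobytwo}
\psi\bigl(\sqrt{4x^2+(y-u)^2},\,y+u\bigr)
\le\psi\bigl(\sqrt{4x^2+(y+3u)^2},\,y-3u\bigr).
\end{equation}

Fix $\rho>0$ and put $\varphi(\tau)=\psi(\sqrt{\rho^2-\tau^2},\tau)$ for
$|\tau|\le\rho/\sqrt2$. Given two points $\tau$, $\tau'$ of this interval,
choose
\[
u=\frac{\tau-\tau'}4,\qquad y=\tau-u,\qquad
4x^2=\rho^2-\tau^2-\Bigl(\frac{\tau+\tau'}2\Bigr)^2\ge0 .
\]
Then \eqref{twobytwo} becomes
\[
\varphi(\tau)\le
\psi\bigl(\sqrt{\rho^2-\tau'^2+(\tau-\tau')^2},\,\tau'\bigr)
\le\varphi(\tau')+\frac{(\tau-\tau')^2}{\rho}.
\]
Since $\tau$ and $\tau'$ can be interchanged, $\varphi$ is constant. Now let
$s_1,s_2\ge0$ and $\rho^2=2(s_1^2+s_2^2)>0$. The equality
$\varphi(s_1-s_2)=\varphi(\rho/\sqrt2)$ reads
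\[
\Phi(s_1,s_2,s_3,\dots,s_n)
=\Phi\Bigl(\sqrt{s_1^2+s_2^2},\,0,\,s_3,\dots,s_n\Bigr).
\]
By induction on $n$, $\Phi$ is the $\ell^2$-norm.
\end{proof}

\section{Variation of spectral subspaces}\label{SSub}

We finish with the setting in which Davis and Kahan raised their question.

\begin{hypothesis}\label{HDK}
Let $L$ and $B$ be self-adjoint operators on Hilbert spaces $\mathcal L$ and
$\cK$. Let $E\colon\cK\to\mathcal L$ be an isometry that maps $\Dom(B)$ into
$\Dom(L)$, and suppose that the residual $LE-EB$ extends to a bounded operator
$R$. Let $P$ be the spectral projection of $L$ for a Borel set $\Delta$ with
$\dist(\Delta,\spec(B))\ge d>0$.
\end{hypothesis}

The operator angle $\Theta$ between $\Ran E$ and the spectral subspace
$\Ran(I-P)$ is defined by $\sin\Theta=(E^*PE)^{1/2}$.

\begin{theorem}\label{Tsin}
Assume Hypothesis~\ref{HDK}. Then:
\begin{enumerate}
\item[(i)] For every $\Phi$,
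\[
d\,\|\sin\Theta\|_\Phi\le c(\Phi)\,\|R\|_\Phi .
\]
The constant $c(\Phi)$ is the best possible one, even for matrices with
$B=E^*LE$.
\item[(ii)] If $\dim\cK=n$, then
\[
d\,\|\sin\Theta\|\le\Bigl(\frac\pi2-\frac1{125\,n}\Bigr)\|R\| ,
\]
and the constant cannot be replaced by one smaller than $\pi/2-4/n$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $A$ be the part of $L$ in $\Ran P$. The operator $X=PE$ solves $AX-XB=PR$
and has the same singular values as $\sin\Theta$. Both inequalities follow, the
second one by Theorem~\ref{Trank}\,(i).

To prove optimality, take an admissible pair $A$, $B$ on $\cH$, $\cK$ and a
matrix $Y\ne0$. Let
\[
L=\begin{pmatrix}B&\varepsilon Y^*\\\varepsilon Y&A\end{pmatrix}
\quad\text{on }\ \cK\oplus\cH,\qquad\varepsilon>0,
\]
and let $E$ be the embedding of $\cK$. Then $B=E^*LE$ and
$\|R\|_\Phi=\varepsilon\|Y\|_\Phi$. By \cite[Theorem 4.1]{AMS}, for
$\varepsilon\|Y\|<1/\pi$ the Riccati equation
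\[
KB-AK+\varepsilon KY^*K=\varepsilon Y
\]
has a solution with $\|K\|\le\pi\varepsilon\|Y\|$. The equation itself then
gives $K=-\varepsilon\,TY+O(\varepsilon^3)$.

The graph of $K$ is invariant under $L$, and the restriction of $L$ to it is
similar to $B+\varepsilon Y^*K$. Let $\Delta$ be the closed
$\varepsilon\|Y\|$-neighborhood of $\spec(A)$ in $\bbR$, so that we may take
$d=1-\varepsilon\|Y\|$. By Weyl's inequality, exactly $\dim\cK$ eigenvalues of
$L$ lie outside $\Delta$. For small $\varepsilon$ these are the eigenvalues of
$B+\varepsilon Y^*K$, and so the graph of $K$ equals $\Ran(I-P)$. Hence
$\sin^2\Theta=K^*K(I+K^*K)^{-1}$, and
\[
\lim_{\varepsilon\to0}\frac{d\,\|\sin\Theta\|_\Phi}{\|R\|_\Phi}
=\frac{\|TY\|_\Phi}{\|Y\|_\Phi}.
\]
Lemma~\ref{Lred} and Theorem~\ref{Trank}\,(ii) complete the proof.
\end{proof}

Thus Theorems~\ref{TSch}, \ref{Tmax}, and \ref{Tmin} also describe the best
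constant in the $\sin\Theta$ theorem with interlacing spectra. It is $1$ for
the Hilbert--Schmidt norm, it is $\pi/2$ for the norms with a trivial Boyd
index, and it lies strictly between these two values for every other unitarily
invariant norm.

\end{document}
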